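\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{The maximal number of cusps on surfaces in characteristic 3}
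\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every degree, the maximal number of cusps on a normal surface
in $\bbP^3$ in characteristic $3$, and we describe all surfaces attaining it.
The same is done for $A_{p-1}$ singularities in any odd characteristic $p$,
in all but finitely many degrees.
\end{abstract}

\maketitle

\section{Introduction}

How many singular points of a given type can a surface of degree $d$ in
$\bbP^3$ have? After nodes, the basic case of this classical problem is that
of cusps, i.e.\ rational double points of type $A_2$.
Over $\bbC$, the maximum is $3$ for cubics and $8$ for quartics
(cf.\ \cite{Barth}). For $d\geq 4$, Miyaoka proved the upper bound
$\frac14 d(d-1)^2$ in \cite{Miyaoka}, while Labs constructed surfaces with
about $\frac29 d^3$ cusps in \cite{Labs} (see also \cite{Escudero}).

In positive characteristic, Miyaoka's argument is not available.
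The only general upper bound that we know of in characteristic $3$ is
$\frac13 d(d-1)^2$, which comes from the formula for the class of the surface.
The case of K3 surfaces indicates that the answer differs from the complex one
when the characteristic divides the order of the local class group.
Shimada and Zhang showed that normal K3 surfaces with ten cusps exist exactly in
characteristic $3$, and related them to inseparable triple covers \cite{SZ}.
Catanese and Sch\"utt proved that a normal quartic in characteristic $2$ has at
most $14$ singular points, and that this number is reached by the general
quartic whose dual surface is a plane \cite{Catanese}, \cite{CS}.

In this paper we solve the problem for cusps in characteristic $3$ in all
degrees. A surface $X\subset\bbP^3$ is called \emph{strange} if its tangent
planes at all smooth points pass through one point, the \emph{vertex}.
In characteristic $p$, this means that in suitable coordinates $X$ is defined
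by a polynomial in $x_0,x_1,x_2,x_3^p$.

\begin{theorem}
\label{thm3}
Let $X\subset\bbP^3$ be a normal surface of degree $d\geq 3$ in characteristic
$3$, and put
$$
N(d)=\left\lfloor \frac{(d-1)^3+1}{3}\right\rfloor .
$$
\begin{enumerate}
\item[(i)]
$X$ has at most $N(d)$ singular points which are not nodes.
In particular, it has at most $N(d)$ cusps.
\item[(ii)]
If $X$ has $N(d)$ cusps, then it is strange. It has no other singular points,
except for a node at the vertex when $d\equiv 2 \bmod 3$.
\item[(iii)]
Conversely, the general strange surface of degree $d$ is normal and has exactly
$N(d)$ cusps.
\end{enumerate}
\end{theorem}

For every $d\geq 5$, the maximum exceeds Miyaoka's bound. The first values are
as follows:
$$
\begin{array}{l|ccccccc}
d & 4&5&6&7&8&9&10\\
\hline
\text{Miyaoka's bound over } \bbC & 9&20&37&63&98&144&202\\
\text{maximum in characteristic } 3 & 9&21&42&72&114&171&243\\
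\text{bound from the class formula} & 12&26&50&84&130&192&270
\end{array}
$$
Our arguments apply to $A_{p-1}$ singularities in any odd characteristic $p$,
where they give the following.

\begin{theorem}
\label{thmp}
Let $X\subset\bbP^3$ be a normal surface of degree $d\geq p$ in odd
characteristic $p$. Let $r\in\{0,\hdots,p-1\}$ be the residue of $d$ modulo
$p$, assume that
\begin{equation}
\label{eq:large}
2(d-2)>(r-1)^3,
\end{equation}
and put
$$
N_p(d)=\frac{(d-1)^3-(r-1)^3}{p}.
$$
\begin{enumerate}
\item[(i)]
$X$ has at most $N_p(d)$ singular points of type $A_{p-1}$.
\item[(ii)]
If equality holds, then $X$ is strange. It has no other singular points,
except for an ordinary $r$-fold point at the vertex when $r\geq 2$.
\item[(iii)]
Conversely, the general strange surface of degree $d$ is normal and has exactly
$N_p(d)$ singular points of type $A_{p-1}$.
\end{enumerate}
\end{theorem}

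Condition \eqref{eq:large} is automatic if $r\leq 3$, and for given $p$ it
fails for only finitely many $d$. We do not determine the maximum in those
degrees. In the range of the theorems, the extremal surfaces form a single
irreducible family, whose dimension is computed in Corollary \ref{cor:family}.

The main work concerns the case $p\mid d$. Here the partial derivatives of an
equation $F$ of $X$ may vanish along a curve, so B\'ezout's theorem does not
bound the singular scheme sharply. We use that $dF$ is then a global twisted
$1$-form, and that $F$ is a $p$-th power along each curve of zeros of $dF$.
The remaining, isolated zeros are controlled by the Hodge index theorem.

Section \ref{s:local} contains the local computations.
Degrees prime to $p$ are treated in Section \ref{s:prime}, and degrees
divisible by $p$ in Section \ref{s:polar}, with Theorem \ref{thm:div} as the key
result. The extremal surfaces are constructed in Section \ref{s:ex}.
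We assemble the proofs of both theorems in Section \ref{s:proofs} and draw some
consequences in Section \ref{s:family}.

\begin{convention}
We work over an algebraically closed field $k$ of odd characteristic $p$.
A singular point has type $A_n$ if its complete local ring is isomorphic to
$k[[x,y,z]]/(xy+z^{n+1})$; nodes are the points of type $A_1$.
An $r$-fold point is ordinary if its projectivized tangent cone is a smooth
plane curve of degree $r$. We always assume $d\geq p$ and write
$$
m=d-1,\qquad d=sp+r \quad (0\leq r<p).
$$
\end{convention}

\section{Tjurina numbers}
\label{s:local}

Let $X=\{F=0\}\subset\bbP^3$ be a surface of degree $d$, and put
$F_i=\partial F/\partial x_i$. The $F_i$ generate an ideal sheaf
$\calJ\subset\calO_{\bbP^3}$; we denote by $Z$ the subscheme it defines.
On the chart $x_0=1$, with affine equation $f(x,y,z)=F(1,x,y,z)$,
Euler's relation reads
\begin{equation}
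\label{eq:euler}
F_0=d\cdot f-xf_x-yf_y-zf_z.
\end{equation}
Hence the scheme $Z\cap X$ is defined by $(f,f_x,f_y,f_z)$. Its length at a
point $P$ is the Tjurina number
$$
\tau(P)=\dim_k \hat\calO_{\bbP^3,P}/(f,f_x,f_y,f_z).
$$
This depends only on the complete local ring of $X$ at $P$, and it vanishes
unless $P$ is singular. The surface $X$ is normal if and only if $Z\cap X$ is
finite. In that case we put $\tau(X)=\sum_P\tau(P)$ and
$$
\nu(X)=\#\{P\in X;\ \tau(P)\geq p\}.
$$

\begin{lemma}
\label{lem:tau}
A point of type $A_{p-1}$ has $\tau=p$. If $p=3$, then every singular point
other than a node has $\tau\geq 3$.
\end{lemma}

\begin{proof}
For $f=xy+z^p$, the ideal $(f,f_x,f_y,f_z)$ equals $(x,y,z^p)$.

Now let $p=3$, and let $f\in\frakm^2\subset k[[x,y,z]]$ have degenerate
quadratic part. If its rank is at most $1$, then the image of $(f,f_x,f_y,f_z)$
in $\frakm/\frakm^2$ has dimension at most $1$, so $\tau\geq 3$.
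If the rank is $2$, the splitting lemma provides coordinates with $f=xy+g(z)$
and $g\in(z^3)$. As the derivative of $z^3$ vanishes, also $g'\in(z^3)$.
Thus $(f,f_x,f_y,f_z)\subset(x,y,z^3)$.
\end{proof}

A normal surface is strange with vertex $v=(v_0:\hdots:v_3)$ if and only if
$\sum v_iF_i$ vanishes on it. For degree reasons this is equivalent to
\begin{equation}
\label{eq:strange}
\sum_{i=0}^3 v_iF_i=0,
\end{equation}
which we take as the definition for arbitrary $F$.
For $v=(0:0:0:1)$, it says that $F$ belongs to the vector space $V$ of forms
\begin{equation}
\label{eq:V}
F=\sum_{j=0}^{s} x_3^{p(s-j)}\,g_{r+pj}(x_0,x_1,x_2),
\end{equation}
where $g_i$ is homogeneous of degree $i$.

\begin{lemma}
\label{lem:off}
Let $P$ be a singular point of a strange surface, different from the vertex.
Then $\tau(P)$ is infinite or divisible by $p$. If $\tau(P)=p$, then $P$ has
type $A_{p-1}$.
\end{lemma}

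\begin{proof}
Choose coordinates with $v=(0:0:0:1)$ and $P=(1:0:0:0)$. Then
$f=\varphi(x,y,z^p)$ for a polynomial $\varphi(x,y,w)$.
The ring $k[[x,y,z]]$ is free of rank $p$ over $k[[x,y,w]]$, where $w=z^p$.
Since $f_z=0$, we get
$$
\tau(P)=p\cdot\dim_k k[[x,y,w]]/(\varphi,\varphi_x,\varphi_y).
$$
Hence $\tau(P)=p$ if and only if $\varphi,\varphi_x,\varphi_y$ have independent
linear parts. The linear part of $\varphi$ is a multiple of $w$, so this
amounts to
\begin{equation}
\label{eq:nondeg}
\varphi_w\cdot(\varphi_{xx}\varphi_{yy}-\varphi_{xy}^2)\neq 0
\quad\text{at } P.
\end{equation}
In this case, the splitting lemma with parameter $w$ gives coordinates
$x',y',w$ with $\varphi=x'y'+g(w)$, where $g$ has order $1$.
Therefore $f=x'y'+uz^p$ for a unit $u$. Dividing by $u$ and replacing $x'$ by
$x'/u$, we obtain the equation of $A_{p-1}$.
\end{proof}

\begin{lemma}
\label{lem:vertex}
Assume that $r\geq 1$, and let $F$ be as in \eqref{eq:V}. Then
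$\tau(v)\geq(r-1)^3$. Equality holds if and only if $g_r$ defines a smooth
plane curve.
\end{lemma}

\begin{proof}
On the chart $x_3=1$, the equation of $X$ is $g_r+g_{r+p}+\cdots$.
All degrees are congruent to $r\not\equiv 0$ modulo $p$, so this polynomial
lies in the ideal of its three partial derivatives.
Thus $\tau(v)$ is their local intersection number. They have order at least
$r-1$, with the partial derivatives of $g_r$ as terms of degree $r-1$.
By \cite[Cor.\ 12.4]{Fulton}, we have $\tau(v)\geq(r-1)^3$, with equality
exactly if the partial derivatives of $g_r$ have no common zero in $\bbP^2$
(for $r=1$ this is immediate). As $p\nmid r$, the last condition means that
$g_r$ defines a smooth curve.
\end{proof}

\section{Degrees prime to $p$}
\label{s:prime}

In this section $X$ is normal and $p\nmid d$. By Euler's relation, $F$ lies in
the ideal of the $F_i$. Hence $Z=Z\cap X$ is finite of length $\tau(X)$.

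We shall use the Cayley--Bacharach theorem in the following form
\cite[Thm.\ CB7]{EGH}. Let $S\subset\bbP^3$ be a finite complete intersection
of three surfaces of degree $m$, and let $Z,Z'\subset S$ be residual to each
other, so that their lengths add up to $m^3$. Then
\begin{equation}
\label{eq:CB}
h^0(\calI_Z(j))-h^0(\calI_S(j))=h^1(\calI_{Z'}(3m-4-j))
\qquad (0\leq j\leq 3m-4).
\end{equation}
The next statement is a weak form, valid in our setting, of the bounds of
du Plessis and Wall over $\bbC$ \cite{dPW}. Strange surfaces take the place of
cones.

\begin{proposition}
\label{prop:prime}
If $X$ is strange, then $\tau(X)=m^3$. Otherwise
$$
\tau(X)\leq m^3-2(d-2).
$$
\end{proposition}

\begin{proof}
Since $Z$ is finite, three general linear combinations of the $F_i$ define a
finite complete intersection $S\supset Z$ of length $m^3$.
If $X$ is strange, then the $F_i$ span a space of dimension at most $3$ by
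\eqref{eq:strange}, whence $Z=S$.

Otherwise the $F_i$ are linearly independent, so $h^0(\calI_Z(m))\geq 4$,
whereas $h^0(\calI_S(m))=3$. As $m\geq2$, we may apply \eqref{eq:CB} with $j=m$
and find $h^1(\calI_{Z'}(2m-4))>0$. A finite scheme of length $\ell$ imposes
independent conditions on forms of any degree $\geq\ell-1$.
Hence $Z'$ has length at least $2m-2=2(d-2)$.
\end{proof}

\section{The polar map}
\label{s:polar}

In this section $X$ is normal and $p\mid d$. Euler's relation becomes
\begin{equation}
\label{eq:incidence}
\sum_{i=0}^3 x_iF_i=0.
\end{equation}
Thus $dF$ is a section of $\Omega^1_{\bbP^3}(d)$ with zero scheme $Z$, and by
\eqref{eq:euler} we have $\calJ=(f_x,f_y,f_z)$ on the chart $x_0=1$.
Since $Z\cap X$ is finite, $\dim Z\leq 1$. Let $U$ be the set of isolated
points of $Z$, and let $\Gamma$ be the reduced union of the one-dimensional
components of $Z$. Either may be empty. We count the singular points of $X$ on
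$\Gamma$ and in $U$ separately.

\begin{lemma}
\label{lem:curve}
$p\cdot\#(\Gamma\cap X)\leq d\deg\Gamma$.
\end{lemma}

\begin{proof}
Let $C$ be the normalization of a component of $\Gamma$. This component does
not lie on $X$, so $X$ pulls back to an effective divisor on $C$.
An affine equation $f$ of $X$ pulls back to a rational function on $C$ whose
differential vanishes, because $f_x,f_y,f_z$ vanish on $\Gamma$.
This function is therefore a $p$-th power in $k(C)$, and all multiplicities of
the divisor are divisible by $p$. Summing the degrees over the components of
$\Gamma$ gives the claim.
\end{proof}

To deal with $U$, consider the polar map
$$
\Phi=(F_0:F_1:F_2:F_3):\ \bbP^3\dashrightarrow\check\bbP^3 .
$$
The closure $W\subset\bbP^3\times\check\bbP^3$ of its graph is the blow-up of
$\calJ$, an integral projective threefold. Let $H$ and $M$ be the pull-backs
to $W$ of the hyperplane classes of the two factors. The exceptional Cartier
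divisor $E$ is the disjoint union of a part $E_U$ over $U$ and a part
$E_\Gamma$ over $\Gamma$, and
$$
M=mH-E_U-E_\Gamma .
$$
We put $b=M^3\geq 0$. This number is zero exactly if $\Phi$ is not dominant.
Over $\bbC$, relations of the following kind between the singular curve of a
twisted $1$-form and its Gauss map are familiar from the theory of
distributions, cf.\ \cite{CCJ}, \cite{GJM}.

\begin{lemma}
\label{lem:degrees}
We have $H^2M=m$ and $HM^2=m-1+b$, and
$$
\deg\Gamma\leq m^2-HM^2 .
$$
Moreover, $\Phi$ maps a general plane to a surface.
\end{lemma}

\begin{proof}
A general line is disjoint from $Z$, so $H^2M=m$. On $W$, the coordinates of
the two factors define maps
$$
\calO_W(-H)\longrightarrow\calO_W^{\oplus 4}\longrightarrow\calO_W(M).
$$
The first is the inclusion of a subbundle, the second is surjective, and the
composition vanishes by \eqref{eq:incidence}. The cohomology in the middle is
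a vector bundle of rank $2$ with total Chern class $(1-H)^{-1}(1+M)^{-1}$.
Its third Chern class is zero, that is,
$$
H^3-H^2M+HM^2-M^3=0.
$$
This gives $HM^2=m-1+b$.

Let $\Pi\subset\bbP^3$ be a general plane, with preimage $\Pi'\subset W$.
Then $\Pi$ avoids $U$ and meets $\Gamma$ in $\deg\Gamma$ distinct points.
It contains the image of no component of $E$, so $\dim(\Pi'\cap E)\leq 1$.
Hence the pull-backs of two general planes of $\check\bbP^3$ intersect $\Pi'$
in a finite scheme which is disjoint from $E$. They correspond to two curves
of degree $m$ in $\Pi$ without common component, and $HM^2$ is the sum of the
intersection numbers of these curves at the points outside $Z$.
Both curves contain $\Gamma\cap\Pi$, so B\'ezout's theorem gives
$HM^2+\deg\Gamma\leq m^2$.
Finally, since $HM^2\geq m-1>0$, a general line of $\check\bbP^3$ meets
$\Phi(\Pi\setminus Z)$. This proves the last assertion.
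\end{proof}

Recall the Hodge index inequality
\begin{equation}
\label{eq:hodge}
(D^2H)^2\geq (D^3)(DH^2)
\end{equation}
for nef Cartier divisors $D,H$ on an integral projective threefold. It holds
in any characteristic, see \cite[Thm.\ 1.6.1, Ex.\ 1.6.4, Rem.\ 1.6.5]{Laz}.

\begin{lemma}
\label{lem:isolated}
$\displaystyle\sum_{P\in U}\length\calO_{Z,P}\leq\frac{(HM^2)^2}{m}-b$.
\end{lemma}

\begin{proof}
Consider the divisor
$$
D=M+E_U=mH-E_\Gamma .
$$
Since $E_U$ lies over a finite set and does not meet $E_\Gamma$, both $H$ and
$D$ restrict trivially to $E_U$. For an irreducible curve $C\not\subset E_U$,
we have $D\cdot C\geq M\cdot C\geq 0$. Hence $D$ is nef. Expanding powers of
$M=D-E_U$, we obtain
$$
DH^2=m,\qquad D^2H=HM^2,\qquad D^3=b+E_U^3 .
$$
By \cite[\S 4.3]{Fulton}, $E_U^3$ is the sum of the Samuel multiplicities
$e(\calJ_P)$ over $P\in U$. The ideal $\calJ_P$ has a reduction generated by a
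regular sequence, and $e(\calJ_P)$ is the colength of this reduction.
Thus $e(\calJ_P)\geq\length\calO_{Z,P}$, and the lemma follows from
\eqref{eq:hodge}.
\end{proof}

For $b=0$ this estimate is too weak for our purpose, but then there are no
isolated zeros at all:

\begin{lemma}
\label{lem:b=0}
If $b=0$, then $U=\emptyset$.
\end{lemma}

\begin{proof}
By assumption, the image $Y$ of $W$ in $\check\bbP^3$ is irreducible of
dimension at most $2$. Suppose that $P\in U$. The fibre of $W$ over $P$ is the
support of a non-zero effective Cartier divisor, so it has dimension $2$.
By \eqref{eq:incidence}, it is contained in $\{P\}\times\check P$, where
$\check P\subset\check\bbP^3$ is the plane dual to $P$. It follows that
$Y=\check P$. In other words, $X$ is strange with vertex $P$.

Take $P=(0:0:0:1)$ and write $F$ as in \eqref{eq:V} with $r=0$.
Then $F_3=0$, and
$$
\calJ_P=(F_0,F_1,F_2)\subset\frakm_P^{p-1}\subset\frakm_P^2 .
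$$
As $P$ is isolated in $Z$, the three generators form a regular sequence in
$\calO_{\bbP^3,P}$. The relation $x_0F_0+x_1F_1+x_2F_2=0$ then forces
$x_0\in(F_1,F_2)\subset\frakm_P^2$, a contradiction.
\end{proof}

We can now prove the key result.

\begin{theorem}
\label{thm:div}
Let $X\subset\bbP^3$ be a normal surface whose degree is divisible by $p$. Then
$$
p\,\nu(X)\leq m^3+1 .
$$
If equality holds, then $X$ is strange and has exactly $\nu(X)$ singular
points.
\end{theorem}

\begin{proof}
Put $a=HM^2=m-1+b$, and assume first that $b>0$. Then $m\leq a\leq m^2$ by
Lemma \ref{lem:degrees}. A point $P\in U$ counted by $\nu(X)$ satisfies
$p\leq\tau(P)\leq\length\calO_{Z,P}$. Lemmas \ref{lem:curve},
\ref{lem:degrees} and \ref{lem:isolated} therefore give
\begin{align*}
p\,\nu(X) &\leq (m+1)(m^2-a)+\frac{a^2}{m}-b\\
&= m^3-b-\frac{(a-m)(m^2-a)}{m}\;<\;m^3 .
\end{align*}

From now on let $b=0$. By Lemma \ref{lem:b=0}, all singular points of $X$ lie
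on $\Gamma$. Hence
\begin{equation}
\label{eq:chain}
p\,\nu(X)\leq p\cdot\#\Sing(X)\leq d\deg\Gamma\leq(m+1)(m^2-m+1)=m^3+1 .
\end{equation}
This proves the inequality.

Suppose that $p\,\nu(X)=m^3+1$. Then \eqref{eq:chain} shows that
$\#\Sing(X)=\nu(X)$ and $\deg\Gamma=m^2-m+1$. Let $Y\subsetneq\check\bbP^3$ be
the image of $W$, and let $\Pi\subset\bbP^3$ be a general plane; in particular
$[\Pi]\notin Y$. The differential of $F|_\Pi$ is a section of
$\Omega^1_\Pi(d)$. It vanishes at $Q\in\Pi$ if and only if $Q\in Z$ or
$\Phi(Q)=[\Pi]$, and the second alternative does not occur.
Its zero scheme $Z_\Pi$ is thus supported on the $m^2-m+1$ points of
$\Gamma\cap\Pi$. On the other hand,
\begin{equation}
\label{eq:c2}
\length Z_\Pi=c_2(\Omega^1_{\bbP^2}(d))=d^2-3d+3=m^2-m+1 .
\end{equation}
Hence $Z_\Pi$ is reduced, and all four $F_i$ vanish on it.
The Koszul resolution of $Z_\Pi$, twisted by $\calO_\Pi(m)$, is
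$$
0\longrightarrow\calO_\Pi(2-d)\longrightarrow T_\Pi(-1)\longrightarrow
\calI_{Z_\Pi/\Pi}(m)\longrightarrow 0 .
$$
It gives $h^0(\calI_{Z_\Pi/\Pi}(m))=3$. So there is a point $v\in\bbP^3$ such
that $\sum v_iF_i$ vanishes on $\Pi$, that is,
$\Phi(\Pi\setminus Z)\subset\check v$.
By Lemma \ref{lem:degrees}, $\Phi(\Pi\setminus Z)$ has dimension $2$, so it is
dense in $Y$. Therefore $Y\subset\check v$, which is \eqref{eq:strange}.
\end{proof}

\section{Examples}
\label{s:ex}

We return to arbitrary degrees $d\geq p$ and compute the singularities of the
general strange surface. The dimension count is the usual one for inseparable
covers, as in \cite{Kollar}; for quartics in characteristic $2$, the
corresponding family was studied in \cite{CS}.
Condition \eqref{eq:large} is not needed here.

\begin{proposition}
\label{prop:general}
A general $F\in V$ defines a normal surface with exactly $N_p(d)$ singular
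points different from $v$, all of type $A_{p-1}$. The vertex does not lie on
the surface if $r=0$, is a smooth point if $r=1$, and is an ordinary $r$-fold
point if $r\geq 2$.
\end{proposition}

\begin{proof}
On the chart $x_0=1$, write $F(1,x,y,z)=\varphi(x,y,z^p)$. Since
$d\geq p\geq 3$, the polynomials $\varphi(x,y,w)$ arising from $V$ include $w$
and all polynomials of degree at most $2$ in $x,y$. At any given point of
$\bbA^3$, the values of
$$
\varphi,\ \varphi_x,\ \varphi_y,\ \varphi_w,\
\varphi_{xx},\ \varphi_{xy},\ \varphi_{yy}
$$
are therefore independent linear forms on $V$. So the surfaces which are
singular at this point and violate \eqref{eq:nondeg} there form a subset of
codimension $4$ in $V$. As the point varies in dimension $3$, a general $F$
satisfies \eqref{eq:nondeg} at all singular points of the chart. The same holds
on the charts $x_1=1$ and $x_2=1$. By Lemma \ref{lem:off} and its proof, all
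singular points other than $v$ have type $A_{p-1}$. In particular they are
isolated, and $X$ is normal. The assertions on $v$ hold because $g_r$ is
general.

It remains to find the number $n$ of singular points other than $v$.
If $r\geq 1$, then Proposition \ref{prop:prime} and Lemma \ref{lem:vertex} give
$pn=m^3-(r-1)^3$.

If $r=0$, then projection from $v$ is a finite morphism $\rho:X\to\bbP^2$ of
degree $d$. We have $F_3=0$ and $x_0F_0+x_1F_1+x_2F_2=0$. By the Euler
sequence, $(F_0,F_1,F_2)$ is a section of $\rho^*\Omega^1_{\bbP^2}(d)$, with
zero scheme $Z\cap X$. This scheme is finite and $X$ is Cohen--Macaulay, so as
in \eqref{eq:c2} we obtain
$$
pn=\tau(X)=d\cdot c_2(\Omega^1_{\bbP^2}(d))=(m+1)(m^2-m+1)=m^3+1 .
$$
In both cases $n=N_p(d)$.
\end{proof}

\begin{example}[$p=3$, $d=3$]
The cubic $x_3^3=x_0x_1x_2$ is strange and has $N(3)=3$ cusps.
\end{example}

\begin{example}[$p=3$, $d=4$]
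Consider the quartic given by
$$
F=x_0x_3^3+x_1^4+x_2^4+x_0^2(x_1^2+x_2^2).
$$
Here $F_3=0$ and
$$
F_0=x_3^3-x_0(x_1^2+x_2^2),\qquad F_1=x_1^3-x_0^2x_1,\qquad
F_2=x_2^3-x_0^2x_2 .
$$
The singular points are the nine points $(1:\alpha:\beta:\alpha^2+\beta^2)$
with $\alpha,\beta\in\bbF_3$. Their Tjurina numbers add up to $27$ by
Proposition \ref{prop:prime}, so all of them are cusps by Lemma \ref{lem:off}.
\end{example}

\section{Proofs of Theorems \ref{thm3} and \ref{thmp}}
\label{s:proofs}

\subsection{Proof of Theorem \ref{thmp} (i), (ii)}

Let $n$ be the number of points of type $A_{p-1}$ on $X$.
By Lemma \ref{lem:tau}, we have $n\leq\nu(X)$ and $pn\leq\tau(X)$.
If $r=0$, then $pN_p(d)=m^3+1$, and both claims follow from
Theorem \ref{thm:div}.

Let $r\geq 1$. If $X$ is not strange, then Proposition \ref{prop:prime} and
\eqref{eq:large} yield
$$
pn\leq m^3-2(d-2)<m^3-(r-1)^3=pN_p(d).
$$
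So assume that $X$ is strange with vertex $v$. We first check that $v$ is not
of type $A_{p-1}$. For $r=1$, the form \eqref{eq:V} shows that $v$ is smooth or
has multiplicity at least $p+1$. For $r\geq 2$, Proposition \ref{prop:prime}
and Lemma \ref{lem:off} give
$$
\tau(v)\equiv m^3\equiv(r-1)^3\not\equiv 0 \pmod p,
$$
so that $\tau(v)\neq p$. Using Lemma \ref{lem:vertex}, we conclude that
$$
pn\leq\sum_{P\neq v}\tau(P)=m^3-\tau(v)\leq m^3-(r-1)^3=pN_p(d).
$$
If $n=N_p(d)$, then both inequalities are equalities. The first says that
every singular point other than $v$ has type $A_{p-1}$. The second says that
$g_r$ defines a smooth curve. Thus $v$ is smooth for $r=1$ and an ordinary
$r$-fold point for $r\geq 2$.
\qed

\subsection{Proof of Theorem \ref{thmp} (iii)}

This is contained in Proposition \ref{prop:general}.
\qed

\subsection{Proof of Theorem \ref{thm3}}

Let $p=3$. For $r=0,1,2$ we have $(r-1)^3=-1,0,1$, respectively. Hence
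\eqref{eq:large} holds for all $d\geq 3$, and $N_3(d)=N(d)$.
Parts (ii) and (iii) are thus special cases of Theorem \ref{thmp}.

As for (i), every singular point which is not a node is counted by $\nu(X)$,
by Lemma \ref{lem:tau}. Proposition \ref{prop:prime} for $3\nmid d$ and
Theorem \ref{thm:div} for $3\mid d$ show that $3\nu(X)\leq m^3+1$.
\qed

\section{The family of extremal surfaces}
\label{s:family}

\begin{corollary}
\label{cor:family}
Assume \eqref{eq:large}, which is no restriction if $p=3$.
The normal surfaces of degree $d$ with $N_p(d)$ points of type $A_{p-1}$ form
an irreducible subset of $|\calO_{\bbP^3}(d)|$ of dimension
$$
2+\sum_{j=0}^{s}\binom{d-pj+2}{2}.
$$
\end{corollary}

\begin{proof}
The pairs $(v,[F])$ satisfying \eqref{eq:strange} form a projective bundle
over $\bbP^3$ with fibre $\bbP(V)$. By \eqref{eq:V}, its dimension is the
number in the statement. By Theorem \ref{thmp}, the surfaces in question lie
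in the image of this bundle and contain a dense open subset of it.

It remains to see that a normal surface has at most one vertex. Otherwise the
$F_i$ would span a space of dimension at most $2$. For $p\nmid d$ this
contradicts the finiteness of $Z$, and for $p\mid d$ it contradicts the last
assertion of Lemma \ref{lem:degrees}.
\end{proof}

In degree $4$ we obtain an explicit description.

\begin{corollary}
In characteristic $3$, every normal quartic surface with nine cusps is
projectively equivalent to a surface
$$
x_0x_3^3+g_4(x_0,x_1,x_2)=0 .
$$
In particular, it is unirational. These quartics form an irreducible family
of dimension $20$ in $|\calO_{\bbP^3}(4)|$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm3} (ii), the equation has the form \eqref{eq:V}, and the
vertex is a smooth point. So $g_1\neq 0$, and we may take $g_1=x_0$.
On the chart $x_0=1$, the function field is generated over $k(x,y)$ by a cube
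root. It is therefore contained in the rational function field
$k(x^{1/3},y^{1/3})$. The dimension is given by Corollary \ref{cor:family}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barth}
W.~Barth,
\emph{K3 surfaces with nine cusps},
Geom.\ Dedicata \textbf{72} (1998), 171--178.

\bibitem{CCJ}
O.~Calvo-Andrade, M.~Corr\^ea, M.~Jardim,
\emph{Codimension one holomorphic distributions on the projective
three-space}, arXiv:1611.05849.

\bibitem{Catanese}
F.~Catanese,
\emph{The number of singular points of quartic surfaces (char $=2$)},
arXiv:2106.06643.

\bibitem{CS}
F.~Catanese, M.~Sch\"utt,
\emph{Singularities of normal quartic surfaces II (char $=2$)},
arXiv:2110.03078.

\bibitem{dPW}
A.~A.~du Plessis, C.~T.~C.~Wall,
\emph{Discriminants, vector fields and singular hypersurfaces},
in: New developments in singularity theory (Cambridge, 2000),
Kluwer, 2001, 351--377.

\bibitem{EGH}
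D.~Eisenbud, M.~Green, J.~Harris,
\emph{Cayley--Bacharach theorems and conjectures},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{33} (1996), 295--324.

\bibitem{Escudero}
J.~G.~Escudero,
\emph{Some lower bounds for the maximal number of $A$-singularities in
algebraic surfaces.\ II}, arXiv:2604.15060.

\bibitem{Fulton}
W.~Fulton,
\emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GJM}
H.~Galeano, M.~Jardim, A.~Muniz,
\emph{Codimension one distributions of degree $2$ on the three-dimensional
projective space}, arXiv:2102.09273.

\bibitem{Kollar}
J.~Koll\'ar,
\emph{Nonrational hypersurfaces},
J.\ Amer.\ Math.\ Soc.\ \textbf{8} (1995), 241--249.

\bibitem{Labs}
O.~Labs,
\emph{Dessins d'enfants and hypersurfaces with many $A_j$-singularities},
J.\ London Math.\ Soc.\ (2) \textbf{74} (2006), 607--622.

\bibitem{Laz}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, 2004.

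\bibitem{Miyaoka}
Y.~Miyaoka,
\emph{The maximal number of quotient singularities on surfaces with given
numerical invariants},
Math.\ Ann.\ \textbf{268} (1984), 159--171.

\bibitem{SZ}
I.~Shimada, D.-Q.~Zhang,
\emph{K3 surfaces with ten cusps},
in: Algebraic geometry, Contemp.\ Math.\ \textbf{422},
Amer.\ Math.\ Soc., 2007, 187--211.

\end{thebibliography}

\end{document}
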